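\documentclass[aps,twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\mk}{{\mathsf k}}
\newcommand{\mP}{{\mathsf p}}
\newcommand{\mq}{{\mathsf q}}
\newcommand{\ms}{{\mathsf s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Breakdown of diffusive scaling in generic active membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the late-time behaviour of active membranes in the acoustic regime, where height and activator density propagate as coupled waves. The nonlinearities of this regime have been classified as irrelevant in every dimension, so that the waves would eventually relax diffusively. We show that this fails in the physical dimension $d=2$. For a family of membranes with a Gaussian steady state, we prove that the lifetime of a wave of wavenumber $k$ is of exact order $k^{-2}(\ln 1/k)^{-1/2}$ at any nonzero coupling. At weak coupling we obtain the whole correlation function, with an error bound uniform in time and wavenumber. For general couplings a one-loop calculation, which is not rigorous, gives delayed flow equations with no Edwards-Wilkinson fixed point. For tilt-invariant membranes with a linear driving force it predicts a damping rate $k^2(\ln 1/k)^{a}$ and a squared width $(\ln L)^{2a}$, where $a\simeq0.594$ solves $3a(1-4^{-a})=1$.
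\end{abstract}

\maketitle

The membrane of a crawling cell is pushed by proteins which live on it and are displaced by its motion. Because of this feedback, height and protein density can travel together as waves~\cite{RTP,Maitra}, and lateral waves are indeed seen at the leading edge of many cell types~\cite{Waves}. A theory of these waves should predict their lifetime as well as their speed. The damping sets the linewidth in a scattering experiment and, in balance with the noise, the roughness of the membrane.

Cagnetta, \v{S}kult\'ety, Evans and Marenduzzo~\cite{Letter,Long} classified the scaling regimes of nearly-flat membranes with embedded activators. The generic regime is acoustic, with dynamical exponent $z=1$. Finding all nonlinearities irrelevant by power counting in every dimension $d$, they concluded that the waves ultimately give way to diffusive Edwards-Wilkinson (EW) scaling~\cite{EW}. In $d=1$, however, sound peaks are known to broaden with the Kardar-Parisi-Zhang (KPZ) exponent $3/2$~\cite{KPZ,Das,Spohn}. In $d=2$, logarithmic corrections are familiar from perturbative studies of liquids~\cite{FNS,Andreev}, driven lattice gases~\cite{BKS} and active surfaces~\cite{Jana}. On the other hand, the wave damping stays finite at one loop in the XY model, whose symmetry forbids three-wave interactions~\cite{Hiura}. The precise rigorous results that we know of concern systems without sound: the exclusion process~\cite{LQSY,Yau,Moulard}, the Burgers equation~\cite{CMT} and the anisotropic KPZ equation~\cite{CET}. For a lattice gas which carries sound, there is a $\ln\ln t$ lower bound on the viscosity~\cite{LRY}.

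Here we show that the diffusive regime does not survive in $d=2$. We first treat a family of membranes with a Gaussian steady state. For these we prove matching upper and lower bounds on the lifetime of a wave, and find the correlation function at weak coupling. We then consider arbitrary couplings, including those of Ref.~\cite{Letter}, at one loop. In both cases the anomalous damping at wavenumber $k$ comes from wavenumbers above $\sqrt k$, so that the renormalization group (RG) equations contain a delay. The results are collected in Table~\ref{tab}, and the technical estimates are given in the Appendices.

Let $h$ be the height fluctuation in the Monge gauge and $\phi$ the excess number of activators per unit projected area. To second order in the fields,
\begin{subequations}\label{model}
\begin{align}
\partial_t h&=a_h\phi+\nu_h\nabla^2h+\frac{\lambda_h}{2}(\nabla h)^2+\frac\alpha2\phi^2\nonumber\\
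&\quad+\sqrt{2D_h}\,\xi_n,\\
\partial_t\phi&=a_\phi\nabla^2h+\nu_\phi\nabla^2\phi+\lambda_\phi\nabla\cdot(\phi\nabla h)\nonumber\\
&\quad+\nabla\cdot(\sqrt{2D_\phi}\,\bm\xi),
\end{align}
\end{subequations}
with independent white noises $\xi_n$ and $\bm\xi$. We omit the curvature couplings of Ref.~\cite{Letter}, which carry more gradients.

The active terms follow from the covariant equations of Ref.~\cite{Long}. Let the membrane advance along its normal at speed $v(\rho)$, with $\rho$ the density per unit membrane area. Then $\partial_th=vJ$ and $\partial_t(\rho J)=\nabla\cdot(\rho v\nabla h)$, where $J^2=1+(\nabla h)^2$. Setting $\rho J=\rho_0+\phi$ and expanding gives $a_h=v'$, $a_\phi=\rho_0v$, $\alpha=v''$ and
\begin{equation}
\lambda_h=v-\rho_0v',\qquad\lambda_\phi=v+\rho_0v'.
\end{equation}
We therefore keep these two couplings independent. Reference~\cite{Letter} takes $\lambda_h=\lambda_\phi$, in which case Eq.~\eqref{model} has the tilt symmetry of the KPZ equation.

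In the generic regime $a_ha_\phi>0$, and we rescale $\phi$ so that $a_h=a_\phi=c>0$, the wave speed. We work on a torus of side $L$, write $\phi=L^{-d/2}\sum\phi_{\bm k}e^{i\bm k\cdot\bm x}$ and likewise for $h$, and keep the wavevectors $0<k\le\Lambda$. A \emph{mode} $\mk=(\bm k,\sigma)$ consists of a wavevector and a sign $\sigma=\pm$. We associate with it
\begin{equation}
\omega_\mk=\sigma k,\quad\bm e_\mk=\frac{\sigma\bm k}{k},\quad\psi_\mk=\frac{\phi_{\bm k}+i\omega_\mk h_{\bm k}}{\sqrt2},
\end{equation}
and write $\mk^*=(\bm k,-\sigma)$ and $\bar\mk=(-\bm k,-\sigma)$, so that $\bar\psi_\mk=\psi_{\bar\mk}$. With $\bar\nu=(\nu_h+\nu_\phi)/2$, Eq.~\eqref{model} becomes
\begin{align}
\partial_t\psi_\mk&=(ic\omega_\mk-\bar\nu k^2)\psi_\mk+\tfrac12(\nu_h-\nu_\phi)k^2\psi_{\mk^*}\nonumber\\
&\quad+\sum_{\{\mP,\mq\}}M_{\mk\mP\mq}\psi_\mP\psi_\mq+\text{noise}.\label{modes}
\end{align}
The sum is over unordered pairs with $\bm p+\bm q=\bm k$, and
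\begin{gather}
M_{\mk\mP\mq}=\frac{i\omega_\mk V_{\mk\mP\mq}}{2\sqrt2L^{d/2}},\label{vertex}\\
V_{\mk\mP\mq}=\alpha+\lambda_h\bm e_\mP\cdot\bm e_\mq+\lambda_\phi\bm e_\mk\cdot(\bm e_\mP+\bm e_\mq),\nonumber
\end{gather}
with $M$ halved if $\mP=\mq$.

The nonlinearity is negligible compared with the frequency $ck$, as found in Ref.~\cite{Letter}. Compared with the damping $\bar\nu k^2$, however, it is of size $k^{(d-2)/2}$, and so is marginal in $d=2$ unless the oscillations average it away. They do so only in part. A pair of opposite signs is detuned from the mode $\mk$ by at most $2ck$, and this detuning is harmless when $\bar\nu p^2\gtrsim ck$. From now on $d=2$ unless stated otherwise.

\begin{table}
\def\arraystretch{1.3}
\begin{tabular}{lccc}
\hline\hline
Membrane&$\Gamma_k/k^2$&$w^2$&Status\\\hline
Linear theory~\cite{Letter}&const.&$\ln L$&\\
Gaussian&$l^{1/2}$&$\ln L$&proved\\
Tilt-invariant, $\alpha=0$&$l^{0.594}$&$(\ln L)^{1.188}$&one loop\\\hline\hline
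\end{tabular}
\caption{Damping rate $\Gamma_k$ and stationary squared width $w^2$ of generic active membranes in $d=2$, with $l=\ln(\Lambda/k)$.}
\label{tab}
\end{table}

\textbf{Gaussian active membranes.} Consider the family
\begin{equation}\label{family}
\lambda_h=0,\quad\alpha=\lambda_\phi\equiv\lambda,\quad\frac{D_h}{\nu_h}=\frac{D_\phi}{\nu_\phi}\equiv T.
\end{equation}
The first two conditions hold, for instance, for $v\propto1+x+x^2$ with $x=\rho/\rho_0-1$. Under the terms in $c$ and $\lambda$, the energy $\mathcal H=\frac12\int[\phi^2+(\nabla h)^2]$ is conserved, because
\begin{equation}
\int\left[\phi\,\nabla\cdot(\phi\nabla h)-\tfrac12\phi^2\nabla^2h\right]=0.
\end{equation}
These terms also preserve phase-space volume, and both properties survive the cutoff. Hence solutions exist for all times and the Gaussian measure $\propto e^{-\mathcal H/T}$ is stationary. Its statics are those of the EW equation.

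We choose units with $\Lambda=\bar\nu=T=1$. Besides $c$, the dimensionless parameters are
\begin{equation}
g=\frac{3\lambda^2T}{32\pi\bar\nu^2},\qquad\eta=\frac{|\nu_h-\nu_\phi|}{\nu_h+\nu_\phi}.
\end{equation}
Define the stationary correlation function $G_\mk(t)=\langle\psi_\mk(t)\bar\psi_\mk(0)\rangle$ and the lifetime $\tau_k=2\int_0^\infty|G_\mk|^2dt$. We compare them with the rate
\begin{equation}\label{rate}
\Gamma_k=\nu_kk^2,\qquad\nu_k=F\big(g\ln(1/k)\big),
\end{equation}
where $F$ solves the delay equation
\begin{equation}\label{delay}
F(x)=1+\int_0^{x/2}\frac{dy}{F(y)}.
\end{equation}
We show in Appendix~\ref{appF} that $F(x)/\sqrt x\to2^{1/4}$ as $x\to\infty$.

\emph{Theorem.} Fix $c>0$, $g_0>0$ and $\eta_0<1$. There are constants $C,k_*>0$ with the following property. For $0<g\le g_0$, $\eta\le\eta_0$, $k\le k_*$, and $L$ large enough given $k$ and the parameters,
\begin{gather}
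C^{-1}\le\Gamma_k\tau_k\le C,\label{thm1}\\
\sup_{t\ge0}\big|G_\mk(t)-e^{(ic\omega_\mk-\Gamma_k)t}\big|+|\Gamma_k\tau_k-1|\nonumber\\
\le C(\sqrt g+\eta).\label{thm2}
\end{gather}

By Eq.~\eqref{thm1}, $k^2\tau_k$ vanishes as $(\ln1/k)^{-1/2}$ at every nonzero coupling. No finite effective viscosity can describe the membrane, and there is no diffusive regime as $k\to0$. Equation~\eqref{thm2} is uniform in $g\ln(1/k)$, so it remains valid when the viscosity has grown by an arbitrarily large factor. The proof also gives
\begin{equation}\label{cosine}
k^2\langle h_{\bm k}(t)h_{-\bm k}(0)\rangle=e^{-\Gamma_kt}\cos ckt+O(\sqrt g+\eta),
\end{equation}
and the same expression for the density correlations.

We prove the theorem by constructing an approximate eigenfunction of the generator $\cL$ of Eq.~\eqref{modes}, in the Wiener-chaos framework of Refs.~\cite{LQSY,CET}. Let $(f,f')=\langle\bar ff'\rangle$ be the stationary inner product. Wick monomials $\wick{\psi_{\mk_1}\cdots\psi_{\mk_n}}$ form an orthogonal basis, and the squared norm of each is the product of the factorials of its multiplicities~\cite{Janson}. Let $E$ multiply a monomial by $\sum_ik_i^2$, and set $\|f\|_{\pm1}^2=(f,E^{\pm1}f)$. Then
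\begin{equation}
\cL=-\mathcal S+A_0+A_++A_-.
\end{equation}
The dissipative part is $\mathcal S=\nu_hE_h+\nu_\phi E_\phi$, where $E_h$ and $E_\phi$ are commuting non-negative operators with sum $E$. The operator $A_0$ multiplies a monomial by $ic\sum_i\omega_{\mk_i}$. The operator $A_+$ \emph{splits} each factor in turn, $\psi_\mk\to\sum M_{\mk\mP\mq}\psi_\mP\psi_\mq$. Since the nonlinear part of $\cL$ is antisymmetric, its remainder is $A_-=-A_+^\dagger$. This \emph{merges} each pair of distinct modes in turn, $\psi_\mP\psi_\mq\to-\sum_\sigma\bar M_{\mk\mP\mq}\psi_\mk$.

Put $\varkappa=ic\omega_\mk-\Gamma_k$. In Appendix~\ref{appchi} we construct a polynomial $\chi$, the dressed wave, such that $R=(\varkappa-\cL)\chi$ obeys
\begin{equation}\label{lemma1}
\|R\|_{-1}^2\le C(g+\eta^2)\Gamma_k,
\end{equation}
while
\begin{equation}\label{lemma2}
\|\chi-\psi_\mk\|^2\le Cg\sqrt k,\quad\|\chi-\psi_\mk\|_{-1}^2\le Cg/\Gamma_k.
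\end{equation}
Here and below, $C$ depends only on $c$, $g_0$ and $\eta_0$.

Given these bounds, take any observable $X$ with $\|X\|=1$ and let $f_t=e^{t\cL^\dagger}X$. As $\mathcal S\ge(1-\eta)E$, the energy inequality for the time-reversed diffusion gives
\begin{equation}\label{energy}
\|f_t\|\le1,\qquad\int_0^\infty\|f_t\|_1^2\,dt\le\frac1{2(1-\eta)}.
\end{equation}
The correlation $G(t)=\langle\psi_\mk(t)\bar X(0)\rangle$ equals $(f_t,\psi_\mk)$. Integrating $\partial_t(f_t,\chi)=\varkappa(f_t,\chi)-(f_t,R)$, we find
\begin{align}
G(t)-e^{\varkappa t}G(0)&=(X,\chi-\psi_\mk)e^{\varkappa t}-(f_t,\chi-\psi_\mk)\nonumber\\
&\quad-\int_0^te^{\varkappa(t-t')}(f_{t'},R)\,dt'.\label{duhamel}
\end{align}
Now use $|(f,f')|\le\|f\|_1\|f'\|_{-1}$ and Eqs.~(\ref{lemma1}--\ref{energy}). By the Cauchy-Schwarz inequality, the modulus of Eq.~\eqref{duhamel} is at most
\begin{equation}\label{pointwise}
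C\sqrt g\,k^{1/4}+C(\sqrt g+\eta)\min\{1,\sqrt{\Gamma_kt}\}.
\end{equation}
By Young's inequality, its norm in $L^2(dt)$ is at most $C(\sqrt g+\eta)\Gamma_k^{-1/2}$. For $X=\psi_\mk$ these two estimates give Eq.~\eqref{thm2} and the upper bound in Eq.~\eqref{thm1}. For small $k$, Eq.~\eqref{pointwise} also shows that $|G_\mk(t)|\ge1/2$ while $\Gamma_kt$ is below a fixed constant, which gives the lower bound. Taking $X=ikh_{\bm k}$ or $X=\phi_{\bm k}$ and combining the two signs $\sigma$ gives Eq.~\eqref{cosine} and its density analogue.

\textbf{Other dimensions.} For the family~\eqref{family} in $d\ge3$, the same argument applies with $\chi=\psi_\mk$ and $\Gamma_k=k^2$. Indeed $\|A_+\psi_\mk\|_{-1}^2\le C\lambda^2k^2\int d^dp/p^2$ is then of order $k^2$. Hence $\tau_k$ is of order $k^{-2}$, and the upper critical dimension of the damping is exactly two. In $d=1$, for $\lambda_h=\lambda_\phi=\alpha$ with equal viscosities and noise strengths, the fields $\partial_xh\pm\phi$ obey independent noisy Burgers equations. This known decoupling~\cite{Ertas,Das} gives damping rates of order $k^{3/2}$.

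\textbf{General couplings.} Outside the family~\eqref{family} the steady state is unknown. We use a one-loop calculation in the kinetic form familiar from sound absorption in solids~\cite{Akhiezer}. Its results are not covered by the theorem. Let $T_p=\langle|\psi_\mP|^2\rangle$ and $\Gamma_p=\nu_pp^2$ be the effective energy and damping rate of a mode, so that $\nu_pT_p$ is its noise strength.

Consider a long wave $\mk$ and a pair $\{\mP,\mq\}$ with $p\gg k$. Pairs of equal sign oscillate at frequency $2cp$ and give no logarithm. For opposite signs, $\bm e_\mq\simeq\bm e_\mP$ and $\omega_\mP+\omega_\mq\simeq\mu\omega_\mk$, where $\mu=\bm e_\mk\cdot\bm e_\mP$. By Eq.~\eqref{vertex}, the pair drives the long wave with the vertex
\begin{equation}
V=\alpha+\lambda_h+2\lambda_\phi\mu.
\end{equation}
In return, the long wave drives $N=\langle\psi_\mP\psi_\mq\rangle$ through $M_{\mP\mk\bar\mq}+M_{\mq\mk\bar\mP}\simeq i\omega_\mk U_0/(2\sqrt2L)$. The identity $\omega_\mP\bm e_\mq+\omega_\mq\bm e_\mP=(\omega_\mP+\omega_\mq)(\bm e_\mP+\bm e_\mq)-\bm k$ gives
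\begin{equation}
U_0=\alpha\mu+\lambda_h(2\mu^2-1)+\lambda_\phi(1+\mu).
\end{equation}

A second effect enters at the same order. The stationary energy of the short waves depends on the local background, as $T_p(1+\beta_1\phi+\beta_2\bm e_\mP\cdot\nabla h)$. Thus $N$ relaxes towards $N_0=T_p(\beta_1+\beta_2\mu)\psi_\mk/(\sqrt2L)$, and
\begin{equation}
\partial_tN=ic\mu\omega_\mk N-2\Gamma_p(N-N_0)+\frac{i\omega_\mk T_pU_0}{2\sqrt2L}\psi_\mk.
\end{equation}
For $\psi_\mk\propto e^{ic\omega_\mk t}$ the solution is
\begin{gather}
N-N_0=\frac{i\omega_\mk T_p\psi_\mk}{2\sqrt2L}\,\frac{U}{2\Gamma_p+ic\omega_\mk(1-\mu)},\\
U=U_0-2c(1-\mu)(\beta_1+\beta_2\mu).\nonumber
\end{gather}
Inserted in Eq.~\eqref{modes}, $N_0$ shifts $c$ by a finite amount and $N-N_0$ damps the long wave. The spontaneous fluctuations of $\psi_\mP\psi_\mq$ add to its noise. Together,
\begin{equation}
\binom{\delta\nu}{\delta(\nu T)}=\mathrm{Re}\!\int\!\frac{d^2p}{32\pi^2}\frac{T_pV}{2\Gamma_p+ic\omega_\mk(1-\mu)}\binom{U}{T_pV}.
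\end{equation}
The integral is logarithmic for $\Gamma_p\gg ck$ and converges below this scale. With $l=\ln(\Lambda/k)$, we obtain to leading logarithmic order
\begin{equation}\label{flow}
\partial_l\nu=\frac{\mathcal A\,T}{64\pi\nu}\bigg|_{l/2},\qquad\partial_l(\nu T)=\frac{\mathcal B\,T^2}{64\pi\nu}\bigg|_{l/2}.
\end{equation}
The coefficients are the angular averages of $VU$ and $V^2$:
\begin{subequations}
\begin{align}
\mathcal A&=\lambda_\phi(2\alpha+\lambda_h+\lambda_\phi)-2c\beta_1(\alpha+\lambda_h-\lambda_\phi)\nonumber\\
&\quad+c\beta_2(\alpha+\lambda_h-2\lambda_\phi),\\
\mathcal B&=(\alpha+\lambda_h)^2+2\lambda_\phi^2.
\end{align}
\end{subequations}

The quadratic couplings acquire no logarithms. A uniform background changes the mean currents by integrals $\int d^2p\,T_p$, which are dominated by the cutoff. The second-order response to gradients, of order $k^2\int_{\sqrt k}d^2p/\Gamma_p^2\sim k$, vanishes with $k$. The couplings in Eq.~\eqref{flow} are to be read as their values after these finite shifts.

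There are two checks. For the family~\eqref{family}, $\beta_1=\beta_2=0$ and $\mathcal A=\mathcal B=3\lambda^2$, so that Eq.~\eqref{flow} reduces to Eq.~\eqref{delay}. For $\lambda_h=\lambda_\phi=\lambda$, the inviscid dynamics has the Hamiltonian $c\mathcal H+\int[\lambda\phi(\nabla h)^2/2+\alpha\phi^3/6]$. Its Gibbs state would have $\beta_1=-(\alpha+\lambda)/2c$ and $\beta_2=-\lambda/c$. This again gives $\mathcal A=\mathcal B$, as the fluctuation-dissipation theorem requires.

Whenever $\mathcal B>0$, Eq.~\eqref{flow} forbids $\nu$ and $T$ from both approaching finite nonzero limits. In particular, the equations of Ref.~\cite{Letter} have no EW fixed point once $\lambda$ or $\alpha$ is nonzero. In general $\beta_1$ and $\beta_2$ also flow, but in the following case they drop out.

\textbf{Tilt-invariant membranes.} Let $\lambda_h=\lambda_\phi=\lambda\ne0$, as in Ref.~\cite{Letter}. Let also $\alpha=0$, so that the mean speed is linear in the density to second order. A uniform tilt merely translates the short waves, so $\beta_2=0$, and the coefficient of $\beta_1$ vanishes. Then $\mathcal A=2\lambda^2$ and $\mathcal B=3\lambda^2$.

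Substitute $\nu\propto l^a$ in Eq.~\eqref{flow}. The first equation gives $T\propto l^{2a-1}$. The ratio of the two equations gives $(3a-1)/a=\frac32\,2^{1-2a}$, that is,
\begin{equation}
3a(1-4^{-a})=1,\qquad a\simeq0.594.
\end{equation}
The expansion parameter $\lambda^2T/\nu^2$ decays as $1/l$, so the one-loop approximation is self-consistent. With $w^2\propto\int T\,dl$, we find
\begin{equation}
\Gamma_k\sim k^2[\ln(\Lambda/k)]^{a},\qquad w^2\sim(\ln L)^{2a}.
\end{equation}
The membrane is now rougher than an EW surface. The delay matters here: without it the exponent would be $2/3$.

This solution is linearly stable under Eq.~\eqref{flow}. Relative perturbations $\propto l^y$ satisfy
\begin{equation}
\Big(1+\frac ya\Big)\Big(1+\frac y{a'}\Big)=4^{-y}+2^{1-y}y\Big(\frac1a-\frac1{a'}\Big),
\end{equation}
with $a'=3a-1$. The root $y=0$ is the symmetry $\nu\to K\nu$, $T\to K^2T$. For $\mathrm{Re}\,y\ge0$, subtract $1$ from both sides and divide by $y$. The left side then has real part above $2.9$ and the right side has modulus below $2.3$, so there is no other root.

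In summary, the acoustic scaling of generic active membranes is not followed by diffusive scaling in two dimensions. For the family~\eqref{family} we have proved that the damping rate is of order $k^2\sqrt{\ln(1/k)}$ at every nonzero coupling. At weak coupling, a single delay equation gives the full crossover from the bare viscosity. For other couplings, the one-loop flow excludes EW scaling, and it predicts anomalous roughness for tilt-invariant membranes with a linear driving force. Three problems remain open: whether the amplitude $2^{1/4}\sqrt g$ is exact at finite $g$, a proof outside the family~\eqref{family}, and the flow of $\beta_1$ and $\beta_2$ for arbitrary couplings.

\appendix

\section{The delay equation}\label{appF}

Picard iteration gives a unique solution $F\ge1$ of Eq.~\eqref{delay}. Since $F'(x)=1/[2F(x/2)]$, it is increasing and concave, with $F'\le1/2$. Monotonicity gives $F(x)\ge x/[2F(x)]$. Inserting this in Eq.~\eqref{delay},
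\begin{equation}\label{Fbounds}
\sqrt{x/2}\le F(x)\le1+2\sqrt x.
\end{equation}

Let $\varrho(x)=(F^2)'=F(x)/F(x/2)\in[1,2]$, with upper and lower limits $\varrho_\pm$ at infinity. The limit points of $F^2/x$ lie in $[\varrho_-,\varrho_+]$. Those of $d\ln F/d\ln x=x\varrho/(2F^2)$ therefore lie in $[e^{-u}/2,e^u/2]$, where $u=\ln(\varrho_+/\varrho_-)\le\ln2$. Integrating from $x/2$ to $x$ gives
\begin{equation}
\tfrac12e^{-u}\ln2\le\ln\varrho_-\le\ln\varrho_+\le\tfrac12e^{u}\ln2.
\end{equation}
Thus $u\le\ln2\,\sinh u\le3u/4$, the last step by convexity on $[0,\ln2]$. Hence $u=0$, $\varrho\to\sqrt2$ and $F^2/x\to\sqrt2$.

We also need an inequality for $Q_k=2\nu_k-\sqrt{\nu_k}$. Because $\frac d{dy}F(2y)=1/F(y)$ and $F(y)\le F(2y)$, we have $\int_0^{x/2}F^{-3/2}dy\ge2\sqrt{F(x)}-2$. Combined with Eq.~\eqref{delay}, this yields
\begin{equation}\label{super}
g\int_{\sqrt k}^1\frac{dP}{P}\frac{Q_P}{\nu_P^2}\le Q_k-\sqrt{\nu_k}.
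\end{equation}

\section{The dressed wave}\label{appchi}

We prove Eqs.~\eqref{lemma1} and~\eqref{lemma2} for a mode which we now call $\mk_0$, taking $\eta=0$ until the last step. We keep only interactions that create wavenumbers well above those already present, an idea due to Cannizzaro, Moulard and Toninelli~\cite{CMT}. Sound requires two further ingredients, one for detuned pairs and one for the counter-propagating mode.

Every mode that we split has wavenumber at least $k_0$. At fixed $k_0$, the sums below therefore converge uniformly to integrals as $L\to\infty$, and we take $L$ large enough to absorb the differences. Throughout, $|M_{\mk\mP\mq}|\le C\sqrt g\,k/L$.

\textbf{Splittings.} For a splitting $\mk\to\{\mP,\mq\}$, let $P=\max(p,q)$ and $\Omega=\omega_\mP+\omega_\mq-\omega_\mk$. We call it \emph{close} if $P<4k$. We call it \emph{resonant} if the signs of $\mP$ and $\mq$ are opposite and $P\ge P_k\equiv\max(4k,\sqrt k)$. Otherwise we call it \emph{detuned}. Unless it is close, $p$ and $q$ lie in $[3P/4,P]$ and are at least $3k$. Define
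\begin{equation}
b=\begin{cases}M_{\mk\mP\mq}/(\Gamma_p+\Gamma_q)&\text{resonant},\\
M_{\mk\mP\mq}/(\nu_kP^2-ic\Omega)&\text{detuned},\end{cases}
\end{equation}
and $b=0$ for close splittings. Set
\begin{gather}
\Sigma_\mk=\sum\bar M_{\mk\mP\mq}b,\qquad\Sigma'_\mk=\sum\bar M_{\mk^*\mP\mq}b,\nonumber\\
\delta_\mk=k^2+\Sigma_\mk-\Gamma_k,\qquad\epsilon_\mk=i\Sigma'_\mk/(2c\omega_\mk),\nonumber\\
\theta_\mk=\sum b\,\wick{\psi_\mP\psi_\mq}+\epsilon_\mk\psi_{\mk^*}.
\end{gather}

Label a resonant splitting by its member of larger wavenumber, say $\mP$. Its wavevector lies in the half-plane $\bm p\cdot\bm k\ge k^2/2$ and it can have either sign. Hence $\bm e_\mP$ covers the circle once, up to arcs of length $O(k/P)$. Moreover $V/\lambda=1+2\mu+O(k/P)$, and $(1+2\mu)^2$ has angular average $3$. For positive symmetric $f$ with bounded logarithmic derivatives it follows that
\begin{equation}\label{res}
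\sum_{\rm res}|M|^2f(p,q)=2gk^2\!\int_{P_k}^1\!\!PdP\,f(P,P)\Big[1+O\Big(\frac kP\Big)\Big],
\end{equation}
where the integral is zero if $P_k>1$. The functions $\nu_P$ and $Q_P$ have bounded logarithmic derivatives, since $F'\le1/2$. From $|b|\le C\sqrt g\,k/(LP^2)$ and $P\ge\sqrt k$ we also get
\begin{gather}
\sum_{\rm res}|b|\le C\sqrt g\,Lk\ln(e/k),\nonumber\\
\sum_{\rm res}|b|^2\le Cgk,\qquad\sum_{\rm res}\frac{|b|^2}{P^2}\le Cg.\label{ressums}
\end{gather}

For detuned splittings we claim
\begin{gather}
\sum_{\rm det}|b|\le C\sqrt g\,Lk,\qquad\sum_{\rm det}|b|^2\le Cg\sqrt k,\nonumber\\
\sum_{\rm det}\nu_k^2P^2|b|^2\le Cgk^2\sqrt{\nu_k}.\label{detsums}
\end{gather}
If the signs are equal, then $|\Omega|\ge P$. The three sums are then controlled by the integrals, over $4k\le P\le1$,
\begin{gather*}
\int dP\le1,\qquad\int\frac{dP}P\le\ln\frac1k,\\
\int\frac{dP}P\min(1,\nu_kP)^2\le2\sqrt{\nu_k}.
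\end{gather*}
If the signs are opposite, then $4k\le P<\sqrt k$. Let $\vartheta$ be the angle between $\bm k$ and the longer wavevector. Since $k^2-(p-q)^2=2(pq+\bm p\cdot\bm q)\ge|\bm p\times\bm q|^2/(pq)$,
\begin{equation}
|\Omega|\ge k-|p-q|\ge\tfrac12k\sin^2\vartheta.
\end{equation}
For $j=1,2$ we have $\oint d\vartheta\,(y+k\sin^2\vartheta)^{-j}\le Cy^{1/2-j}k^{-1/2}$. With $y=\nu_kP^2$, the three radial integrals are at most
\begin{gather*}
\int\frac{dP}{\sqrt k}\le1,\qquad\int\frac{dP}{P^2\sqrt k}\le k^{-3/2},\\
\sqrt{\nu_k}\int\frac{dP}{\sqrt k}\le\sqrt{\nu_k}.
\end{gather*}
This proves Eq.~\eqref{detsums}.

By Eq.~\eqref{res}, the resonant part of $\Sigma_\mk$ equals $gk^2[\int_{\sqrt k}^1dP/(P\nu_P)+O(1)]$. By Eq.~\eqref{delay}, this is $(\nu_k-1)k^2+O(gk^2)$. The detuned part is $O(gk^2)$ by Eq.~\eqref{detsums}. With Eq.~\eqref{ressums}, we conclude that
\begin{gather}
|\delta_\mk|\le Cgk^2,\qquad|\epsilon_\mk|\le Cgk\ln(e/k),\nonumber\\
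\|\theta_\mk\|^2\le Cg\sqrt k.\label{local}
\end{gather}

\textbf{Chains.} A \emph{chain} $\gamma$ of length $n\ge0$ is a sequence of resonant splittings $\mk_{j-1}\to\{\mk_j,\ms_j\}$, $j=1,\dots,n$. In each, one member is singled out as $\mk_j$. We call $\mk_n$ the \emph{tip} and the $\ms_j$ the \emph{spectators}. Let $u_\gamma$ be the product of the $n$ coefficients $b$, and write $[\gamma|f]=\wick{\psi_{\ms_1}\cdots\psi_{\ms_n}f}$. The dressed wave is
\begin{equation}\label{chi}
\chi=\psi_{\mk_0}+\sum_\gamma u_\gamma[\gamma|\theta_{\mk_n}].
\end{equation}
The sum is finite because $k_j\ge3k_{j-1}$.

Successive spectator wavenumbers grow by a factor of at least $9/4$. So does the step from the last spectator to either member of a pair in $\theta_{\mk_n}$. Sorting a monomial by wavenumber therefore recovers its chain, except that the tip of $[\gamma|\psi_{\mk_n}]$ or $[\gamma|\psi_{\mk_n^*}]$ may be exchanged with $\ms_n$. Consequently each monomial occurs in Eq.~\eqref{chi} at most three times. Its modes are distinct, and at most two lie in any octave of wavenumbers. After one action of $A_\pm$ there are at most four per octave, so all monomials below have bounded norm.

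We also have $s_j\le\frac43\,3^{j-n}k_n$, $|\Omega_j|\le2k_{j-1}$ and $k_{n-1}\le\frac{16}9k_n^2$. Thus
\begin{equation}\label{Xi}
\Xi_\gamma\equiv\sum_{j=1}^n(s_j^2-ic\Omega_j)=O(k_n^2).
\end{equation}

All errors will be measured by
\begin{equation}\label{Z}
Z_{\mk_0}=\sum_\gamma|u_\gamma|^2k_n^2\sqrt{\nu_{k_n}}\le C\Gamma_{k_0}.
\end{equation}
To prove this bound, note that
\begin{equation*}
Z_\mk=k^2\sqrt{\nu_k}+\sum_{\rm res}|b|^2(Z_\mP+Z_\mq).
\end{equation*}
We show by induction downwards in $k$ that $Z_\mk\le k^2Q_ke^{K(1-\sqrt k)}$ for a constant $K$. This is clear for $k>1/4$, where there are no resonant splittings. Otherwise we use $p,q\ge3k$, $k/P\le\sqrt k$ and Eqs.~\eqref{res} and~\eqref{super}, obtaining
\begin{equation*}
\frac{Z_\mk}{k^2}\le\sqrt{\nu_k}+(1+C\sqrt k)e^{K(1-\sqrt{3k})}(Q_k-\sqrt{\nu_k}).
\end{equation*}
The induction closes when $K(\sqrt3-1)\ge C$. The first term leaves a margin which absorbs the finite-$L$ error.

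\textbf{The residual.} Let $r=(ic\omega_{\mk_0}-\cL)\chi-\Gamma_{k_0}\psi_{\mk_0}$, and from now on write $\mk$ for the tip of $\gamma$. Each resonant monomial of $\chi$ has the form $u_\gamma[\gamma|\psi_\mk]$ in two ways, one for each member of its last pair. Under $-\cL$, splitting the tip gives $-u_\gamma\sum M[\gamma|\psi_\mP\psi_\mq]$. Merging the pair in $\theta_\mk$ gives $u_\gamma[\gamma|\Sigma_\mk\psi_\mk+\Sigma'_\mk\psi_{\mk^*}]$. Adding the diagonal terms, and using the definitions of $b$ and $\epsilon_\mk$, we obtain exactly
\begin{equation}\label{residual}
r=\sum_\gamma u_\gamma[\gamma|r_\gamma]+r_++r_-,
\end{equation}
where
\begin{align}
r_\gamma&=\delta_\mk\psi_\mk+\epsilon_\mk(k^2+\Xi_\gamma)\psi_{\mk^*}\nonumber\\
&+\sum_{\rm res}b\,(\Xi_\gamma-ic\Omega)\wick{\psi_\mP\psi_\mq}\nonumber\\
&+\sum_{\rm det}b\,(\Xi_\gamma+p^2+q^2-\nu_kP^2)\wick{\psi_\mP\psi_\mq}.\label{rgamma}
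\end{align}
The term $r_+$ collects the remaining splittings. These are the close splittings of tips and, within $[\gamma|\theta_\mk]$, all splittings of a spectator, of $\mk^*$, or of a member of a detuned pair. The term $r_-$ collects the mergers in $[\gamma|\theta_\mk]$ which involve a spectator.

\textbf{Estimates.} Suppose that $f=\sum_Hf_HY_H$, where the $Y_H$ are monomials of bounded norm, not necessarily distinct. Choose weights $m_H>0$ such that $\sum_{H:Y_H=Y}m_H\le CE(Y)$ for every $Y$, with $E(Y)$ the eigenvalue of $E$. Orthogonality and the Cauchy-Schwarz inequality give
\begin{equation}\label{cost}
\|f\|_{-1}^2\le C\sum_H|f_H|^2/m_H.
\end{equation}
We call $|f_H|^2/m_H$ the \emph{cost} of $H$. We show that, in each part of Eq.~\eqref{residual}, the terms generated by $\gamma$ cost at most $|u_\gamma|^2$ times $Cgk^2\sqrt{\nu_k}$. The factor $|u_\gamma|^2$ is omitted below.

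(i) For the first part take $m_H=E(Y_H)$. By Eq.~\eqref{Xi}, and since $|\Omega|\le2k$ for resonant pairs, the four terms of Eq.~\eqref{rgamma} cost at most $C$ times
\begin{equation*}
\frac{|\delta_\mk|^2}{k^2},\quad|\epsilon_\mk|^2k^2,\quad k^2\sum_{\rm res}\frac{|b|^2}{P^2},\quad\sum_{\rm det}\nu_k^2P^2|b|^2.
\end{equation*}
Equations~\eqref{ressums}, \eqref{detsums} and~\eqref{local} give the required bound.

(ii) For $r_+$ take $m_H=\sqrt{E(Y_H)p'q'}$, where $p'$ and $q'$ are the two new wavenumbers. Given $Y$ and this pair, there are boundedly many $H$. As each octave holds at most four modes, $\sum_{\rm pairs}\sqrt{p'q'}\le C\sqrt{E(Y)}$, so the weights are admissible. Splitting a mode of wavenumber $s$, in a monomial with unit coefficient, costs at most
\begin{equation*}
Cgs^2\int\frac{d^2p'}{\max(p',q')\sqrt{p'q'}}\le Cgs^2\ln(e/s).
\end{equation*}
The logarithm is absent if only close splittings are included, so those of the tip cost $Cgk^2$. The spectators and $\mk^*$ together cost
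\begin{equation*}
Cgk^2\ln(e/k)\|\theta_\mk\|^2\le Cgk^2.
\end{equation*}
Detuned pairs cost $Cg\ln(e/k)\sum_{\rm det}P^2|b|^2$. This is at most $Cgk^2\sqrt{\nu_k}$, by Eq.~\eqref{detsums} and because Eq.~\eqref{Fbounds} gives $g\ln(e/k)\le C\nu_k^2$.

(iii) For $r_-$ take $m_H=k'^2/(L^2s^{3/2})$. Here $k'$ is the new wavenumber and $s$ is that of the spectator involved, or of the earlier one if there are two. Given $Y$, the new mode and the spectator, there are boundedly many $H$. Since $L^{-2}\sum_{\bm s}s^{-3/2}\le C$, the weights are admissible. In a monomial with unit coefficient, each merger costs at most $Cgs^{3/2}$. The spectator $\ms_j$ has at most $n-j+2$ later partners, so the total cost is at most
\begin{equation*}
Cg\|\theta_\mk\|^2\sum_j(n-j+2)s_j^{3/2}\le Cg^2k^2.
\end{equation*}

Summing over chains and using Eq.~\eqref{Z}, we obtain
\begin{equation}\label{rbound}
\|r\|_{-1}^2\le Cg\Gamma_{k_0}.
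\end{equation}

It remains to bound $\chi$ itself. The monomials $[\gamma|\psi_\mk]$ and $[\gamma|\psi_{\mk^*}]$ have $E\le Ck^2$, and the detuned ones have $E\le CP^2$. Equations~\eqref{detsums}, \eqref{local} and~\eqref{Z} then give $\|\chi\|_1^2\le C\Gamma_{k_0}$. Every chain with $n\ge1$ has $k\ge\frac34\sqrt{k_0}$, so that
\begin{align}
\|\chi-\psi_{\mk_0}\|^2&\le Cg\sum_\gamma|u_\gamma|^2\sqrt k\nonumber\\
&\le Cg\big(\sqrt{k_0}+k_0^{-3/4}Z_{\mk_0}\big)\le Cg\sqrt{k_0}.
\end{align}
All monomials of $\chi$ have $E\ge k_0^2$, and $\nu_{k_0}\sqrt{k_0}\le C$. This proves Eq.~\eqref{lemma2}.

Finally, for $\eta\ne0$ we keep the same $\chi$ and $r$. Then
\begin{equation}
R=r-\Gamma_{k_0}(\chi-\psi_{\mk_0})+(\mathcal S-E)\chi,
\end{equation}
and $\|(\mathcal S-E)\chi\|_{-1}\le\eta\|\chi\|_1$. Together with Eqs.~\eqref{rbound} and~\eqref{lemma2}, this proves Eq.~\eqref{lemma1} and completes the proof of the theorem.

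\begin{thebibliography}{99}
\bibitem{RTP} S. Ramaswamy, J. Toner, and J. Prost, Phys. Rev. Lett. \textbf{84}, 3494 (2000).
\bibitem{Maitra} A. Maitra, P. Srivastava, M. Rao, and S. Ramaswamy, Phys. Rev. Lett. \textbf{112}, 258101 (2014).
\bibitem{Waves} H.-G. D\"obereiner \emph{et al.}, Phys. Rev. Lett. \textbf{97}, 038102 (2006); J. Allard and A. Mogilner, Curr. Opin. Cell Biol. \textbf{25}, 107 (2013).
\bibitem{Letter} F. Cagnetta, V. \v{S}kult\'ety, M. R. Evans, and D. Marenduzzo, \emph{Universal properties of active membranes}, arXiv:2104.06764.
\bibitem{Long} F. Cagnetta, V. \v{S}kult\'ety, M. R. Evans, and D. Marenduzzo, \emph{A renormalization group study of the dynamics of active membranes: universality classes and scaling laws}, arXiv:2104.06762.
\bibitem{EW} S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. Lond. A \textbf{381}, 17 (1982).
\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
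\bibitem{Das} D. Das, A. Basu, M. Barma, and S. Ramaswamy, Phys. Rev. E \textbf{64}, 021402 (2001).
\bibitem{Spohn} H. Spohn, J. Stat. Phys. \textbf{154}, 1191 (2014).
\bibitem{FNS} D. Forster, D. R. Nelson, and M. J. Stephen, Phys. Rev. A \textbf{16}, 732 (1977).
\bibitem{Andreev} A. F. Andreev, Sov. Phys. JETP \textbf{51}, 1038 (1980).
\bibitem{BKS} H. van Beijeren, R. Kutner, and H. Spohn, Phys. Rev. Lett. \textbf{54}, 2026 (1985).
\bibitem{Jana} D. Jana, A. Haldar, and A. Basu, Phys. Rev. E \textbf{109}, L032104 (2024).
\bibitem{Hiura} K. Hiura, \emph{Anomalous energy transport in the Berezinskii-Kosterlitz-Thouless phase}, arXiv:2410.20397.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. \textbf{244}, 455 (2004).
\bibitem{Yau} H.-T. Yau, Ann. Math. \textbf{159}, 377 (2004).
\bibitem{Moulard} Q. Moulard, \emph{Superdiffusive invariance principle for the two-dimensional asymmetric simple exclusion process}, arXiv:2610.18847.
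\bibitem{CMT} G. Cannizzaro, Q. Moulard, and F. Toninelli, \emph{Superdiffusive central limit theorem for the stochastic Burgers equation at the critical dimension}, arXiv:2501.00344.
\bibitem{CET} G. Cannizzaro, D. Erhard, and F. Toninelli, Commun. Pure Appl. Math. \textbf{76}, 3044 (2023).
\bibitem{LRY} C. Landim, J. A. Ram\'irez, and H.-T. Yau, J. Stat. Phys. \textbf{119}, 963 (2005).
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
\bibitem{Ertas} D. Erta\c{s} and M. Kardar, Phys. Rev. Lett. \textbf{69}, 929 (1992).
\bibitem{Akhiezer} A. Akhiezer, J. Phys. (USSR) \textbf{1}, 277 (1939).
\end{thebibliography}

\end{document}
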